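\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title{Kyle's model with competing insiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kyle's continuous-time model has no linear equilibrium when two or more
insiders hold the same information. We prove that it nevertheless has a
continuum of equilibria, for any number of insiders and any continuous
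distribution of the asset value with finite variance, including the Gaussian.
If the insiders also share a private random variable, their total profit can
be any number strictly between zero and the profit of a monopolist, for every
nondegenerate distribution with finite variance. The equilibria are built from
conditioned Brownian motions, through which the insiders monitor one another
in an anonymous order flow.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the continuous-time Kyle model in which several insiders
know the value of the asset. We show that equilibria exist, and we determine
the range of profits that they can support. We first recall what is known for
one insider and for several, and then describe the construction.

\head{The model with one insider}
In the model of Kyle \cite{Kyle} and Back \cite{Back}, noise traders submit a
Brownian order flow $B$. Competitive market makers see only the total demand
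$Y$, and price the asset at the conditional expectation of its value $V$.
Write $V=F(W_1)$, with $F$ nondecreasing and $W_1$ standard normal. A
monopolistic insider steers $Y$ along a Brownian bridge to $W_1$ and earns on
average
\begin{equation}\label{e:mon}
\Pi^*=\E[F(W_1)W_1].
\end{equation}
For Gaussian $V$ this is the standard deviation of $V$. The construction has
been extended to default risk and dynamic signals \cite{CD}, to several assets
\cite{BCEL}, and to trading costs \cite{Cetin}. Acciaio and \c{C}etin
\cite{AC} identify the equilibrium under quadratic costs with a Schr\"odinger
bridge, develop such bridges for killed diffusions, and recover the classical
equilibrium as the costs vanish. All of this concerns a single insider.

\head{Including competitors}
Holden and Subrahmanyam \cite{HS} studied identically informed insiders in
discrete time. In their linear equilibrium, information is revealed almost at
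once when auctions are frequent, and profits disappear. Foster and Viswanathan
\cite{FV} allowed imperfectly correlated signals. In continuous time, Back,
Cao and Willard \cite{BCW} found the linear equilibrium for imperfectly
correlated signals, and proved that there is no linear equilibrium when the
signals coincide. Choi and Larsen \cite{CL} recently proved that the
equilibria of \cite{FV} exist and converge to that of \cite{BCW}.

These results concern Gaussian values and linear strategies. For identically
informed insiders they leave two questions open. Does the continuous-time
model have any equilibrium? And must competition destroy the insiders'
profits? We answer yes to the first and no to the second. Like Qiao and Zhang
\cite{QZ} in the case of one insider, we allow prices and strategies to depend
on the whole history of $Y$.

\head{A monitoring perspective}
Suppose that one insider holds the position $\theta$ while the others follow
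their strategies. The others know their own trades, so they can compute
$X=B+\theta$. They cannot separate $\theta$ from $B$. But trading rates are
unbounded, so an insider can keep $X$ inside a narrow band with probability
one, by turning it into a killed Brownian motion conditioned to survive. If
this is prescribed, an exit from the band proves that someone has deviated,
and a price war can follow. With bounded actions, Brownian noise cannot be
cancelled in this way, and it can make collusion impossible \cite{SS}.

Inside the band an insider is free, so she must be indifferent. We arrange
this by giving her an account $A_t=A_0-\int_0^t(V-P_s)\,dX_s$, where $P$ is
the price. The account must stay nonnegative whatever she does, and must run
down to zero in equilibrium. When $V$ has a continuum of values, the
difficulty is that informed trading makes $X$ depend on the insiders'
information, so that there is a continuum of accounts to control. We overcome
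it by letting the insiders trade on one small piece of information at a time,
and by letting them publish information exactly through trades of negligible
size.

The account is a promised continuation value in the sense of
\cite{APS,San}; see also \cite{BF}. Threats that are never carried out go back
to \cite{Fri}. The convex potentials of Section~\ref{s:all} are those of
\cite{Back,BCEL}.

\head{Main contributions}
Let the number of insiders be any $N\ge2$. Theorem~\ref{t:pure} gives a
continuum of symmetric equilibria whenever $V$ has a continuous distribution
with finite variance. The strategies are pure, use only $V$ and $Y$, and
generate a finite trading volume. In particular, Kyle's Gaussian model with
identically informed insiders has equilibria.

Theorem~\ref{t:all} treats every nondegenerate distribution with finite
variance, assuming that the insiders also share a random variable unknown to
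the market makers. Every number in $(0,\Pi^*)$ is then the total expected
profit in some equilibrium. No equilibrium has a profit outside $[0,\Pi^*]$.
Thus the range of equilibrium profits, apart from its endpoints, does not
depend on the number of competitors.

Two limitations should be stated. Our notion of equilibrium is the usual one:
strategies are mutual best responses and prices are rational along the
equilibrium path. We do not claim that the price war, which has probability
zero, is itself an equilibrium. Also, in Theorem~\ref{t:all} the trading
volume is shown to be finite only on $[0,t]$ for each $t<1$.

\head{Organization of the paper}
Section~\ref{s:model} defines equilibrium, bounds the profits and gives a
verification result. Section~\ref{s:periods} introduces the three kinds of
period from which the equilibria are assembled. Section~\ref{s:pure} proves
existence in pure strategies, and Section~\ref{s:all} obtains the full range
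of profits.

\section{Equilibria, accounts and price wars}\label{s:model}
Fix $N\ge2$. The noise demand $B$ is a standard Brownian motion on $[0,1]$. At
time $0$ all insiders observe the same signal $Z$, a random element of a
Polish space that is independent of $B$. The value $V$ is a function of $Z$
with $0<\operatorname{Var}V<\infty$. We define $\Pi^*$ by \eqref{e:mon}, with
$F$ the nondecreasing function for which $F(W_1)$ has the law of $V$.

All agents observe the total demand $Y$, whose filtration is $\bbF^Y$. A
\emph{pricing rule} is a progressively measurable functional $H(t,Y)$. A
\emph{strategy} is a progressively measurable trading rate $a(t,Z,Y)$. We call
a quantity \emph{public} if it is a non-anticipative functional of $Y$ alone.

Fix $H$ and strategies $a^1,\dots,a^N$. Consider a probability space with a
filtration $\bbF$, an $\bbF$-Brownian motion $B$ and an $\cF_0$-measurable
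copy of $Z$. A \emph{play} of insider $i$ is a pair of progressively
measurable processes $(\alpha,Y)$ on such a space with
\begin{equation}\label{e:play}
Y_t=B_t+\int_0^t\alpha_s\,ds+\sum_{j\ne i}\int_0^ta^j(s,Z,Y)\,ds,\qquad t<1,
\end{equation}
all integrals being absolutely convergent. Put $P_t=H(t,Y)$. The play is
\emph{admissible} if $\int_0^t|P_s\alpha_s|\,ds<\infty$ for $t<1$ and
$\E\int_0^1P_t^2\,dt<\infty$. The second requirement is the condition of
\cite{Back} against doubling strategies. The gains are
\[
G_t=\int_0^t(V-P_s)\alpha_s\,ds,\qquad G_1=\limsup_{t\to1}G_t .
\]

\begin{definition}\label{d:eq}
The family $(H,a^1,\dots,a^N)$ is an equilibrium if the following hold.
\begin{enumerate}
\item[(E1)] The equation $dY_t=dB_t+\sum_ia^i(t,Z,Y)\,dt$, $Y_0=0$, has a
pathwise unique strong solution on $[0,1)$. It is an admissible play of each
insider. Its gains satisfy $G^i_{\sigma_m}\to G^i_1$ in $L^1$ whenever
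$\sigma_m<1$ are $\bbF^Y$-stopping times tending to $1$.
\item[(E2)] For this solution, $P_t=\E[V|\cF^Y_t]$ for all $t<1$.
\item[(E3)] In every admissible play of insider $i$,
$\E[G_1|Z=z]\le\E[G^i_1|Z=z]$ for almost every $z$.
\item[(E4)] Every bounded progressively measurable $\alpha$ determines a
unique play of insider $i$, and this play is admissible.
\end{enumerate}
The total profit of the equilibrium is $\sum_i\E[G^i_1]$.
\end{definition}

Condition (E3) covers randomized and unbounded deviations. Condition (E4)
ensures that deviations are not excluded merely because \eqref{e:play} has no
solution. We call the solution in (E1) the \emph{undisturbed play}. The
following bound is the usual transport bound for a monopolist.

\begin{proposition}\label{p:upper}
The total profit of any equilibrium lies in $[0,\Pi^*]$.
\end{proposition}
\begin{proof}
The lower bound follows from (E3) and (E4) with $\alpha=0$. A semimartingale
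remains one in any smaller filtration to which it is adapted \cite{Str}. Hence
$Y=\hat B+C$ on $[0,1)$, with $\hat B$ an $\bbF^Y$-Brownian motion and $C$
continuous, $\bbF^Y$-adapted and locally of finite variation. We may replace
$P$ by the left-continuous version of $\E[V|\cF_t^Y]$ without changing the
gains. Let $\sigma_m$ be the first time at which the variation of $C$ reaches
$m$, capped at $1-1/m$. Then
\[
\sum_iG^i_{\sigma_m}=V\hat B_{\sigma_m}-\int_0^{\sigma_m}P\,d\hat B
+\int_0^{\sigma_m}(V-P)\,dC-\int_0^{\sigma_m}(V-P)\,dB .
\]
The three integrals have mean zero, the middle one by predictable projection.
So the total profit is $\E[V\hat B_1]$. This is at most $\Pi^*$, since the
monotone coupling maximizes the covariance.
\end{proof}

Our equilibria are symmetric, $a^i=a$. They contain a public stopping time
$\zeta$, the \emph{alarm}, at which a public number $\varepsilon\in(0,1]$ is
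fixed. After the alarm there is a \emph{price war}: with
$g(s)=s^{1/4}/\varepsilon$,
\begin{equation}\label{e:war}
P_t=\frac{Y_t-Y_\zeta}{g(t-\zeta)},\qquad
a_t=\frac{Vg'(t-\zeta)}{N-1},\qquad t>\zeta .
\end{equation}
Given an integrable function $A_0$ of $Z$, the \emph{account} of a play is
\begin{equation}\label{e:account}
A_t=A_0-\int_0^t(V-P_s)\,dX_s,\qquad X_t=B_t+\int_0^t\alpha_s\,ds .
\end{equation}

\begin{proposition}\label{p:ver}
Suppose that $H$ and $a$ switch to \eqref{e:war} at $\zeta$, and that the
following hold.
\begin{enumerate}
\item[(V1)] The undisturbed play exists and is pathwise unique. In it there is
no alarm, $P$ is continuous, {\rm(E2)} holds, and $\E A_{\sigma_m}\to0$ for
all $\sigma_m$ as in {\rm(E1)}.
\item[(V2)] In every admissible play, $A_t\ge0$ for $t<\zeta\wedge1$, and
$A_\zeta\ge\varepsilon$ on $\{\zeta<1\}$.
\item[(V3)] Every bounded $\alpha$ determines a unique play up to
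$\zeta\wedge1$, and $\E\int_0^{\zeta\wedge1}P_t^2\,dt<\infty$.
\end{enumerate}
Then $(H,a,\dots,a)$ is an equilibrium, and $\E[G^i_1|Z]=A_0$.
\end{proposition}
\begin{proof}
Consider an admissible play and put $\tilde X_s=X_{\zeta+s}-X_\zeta$. By
\eqref{e:play} and \eqref{e:war}, $P_{\zeta+s}=V+\tilde X_s/g(s)$. For
$\eta>0$ let $g_\eta(s)=g(s+\eta)$. It\^o's formula gives
\[
\int_0^s\frac{\tilde X}{g_\eta}\,d\tilde X
=\frac{\tilde X_s^2}{2g_\eta(s)}
+\int_0^s\frac{\tilde X^2g_\eta'}{2g_\eta^2}\,du
-\int_0^s\frac{du}{2g_\eta}
\ \ge\ -\int_0^1\frac{du}{2g}\ \ge\ -\varepsilon .
\]
The integrand on the left is dominated by $|V-P|$, so we may let $\eta\to0$.
This gives $A_{\zeta+s}\ge A_\zeta-\varepsilon\ge0$. Hence $A_t\ge0$ for all
$t<1$. Now
\[
G_t=A_0-A_t-\int_0^t(V-P_s)\,dB_s ,
\]
and the last term is a square-integrable martingale. Therefore
$\E[G_1|Z]\le A_0$.

The undisturbed play is admissible by (E2) and the continuity of $P$. In it
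$A_{\sigma_m}\to0$ in $L^1$, so $\liminf_{t\to1}A_t=0$ and
$G_1=A_0-\int_0^1(V-P)\,dB$. This proves (E1), (E3) and the formula for the
profit. Finally, the rates in \eqref{e:war} are integrable and do not depend
on the demand after $\zeta$. Since $\int_0^1g^{-2}\le2$, and
$\sup|\tilde X|\in L^2$ for bounded $\alpha$, (E4) follows from (V3).
\end{proof}

\section{Trading, announcing and holding}\label{s:periods}
Before the alarm, time is divided into periods of three kinds. Each period
starts at a public stopping time $S$ and has public parameters.

In the first two kinds the insiders share a \emph{message} $M$, a function of
$Z$ and of the public history at $S$. It takes values in a Borel space, and
comes with a public probability $\mu$ and a public function $m\in L^1(\mu)$.
These are always chosen so that, in the undisturbed play, $\mu$ is the law of
$M$ given $\cF^Y_S$ and $m(M)=\E[V|\cF^Y_S,M]$. Each insider trades at the
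rate $\gamma_t\phi(M)/N$, where $\gamma$ is public and $\phi$ is bounded. On
every path the price is defined by
\begin{equation}\label{e:bayes}
P_t=\int m\,d\mu_t,\qquad
\mu_t(dl)\propto\exp\Big(\phi(l)\int_S^t\gamma\,dY
-\frac{\phi(l)^2}2\int_S^t\gamma^2du\Big)\mu(dl).
\end{equation}
By Girsanov's theorem and Bayes' formula, $P_t=\E[V|\cF^Y_t]$ in the
undisturbed play, up to any time until which $\gamma$ is bounded. For each
possible message $l$ put
\[
X^l_t=Y_t-Y_S-\frac{N-1}N\,\phi(l)\int_S^t\gamma_u\,du .
\]
This process is public, and $X^M=X-X_S$ in every play. Below, $\gamma$ is
piecewise smooth and $P$ is a piecewise smooth function of $t$ and
$\int\gamma\,dY$. We define the integrals against $Y$ on every path by It\^o's
formula, so they are public too.

\subsection{Trading periods}
A trading period has parameters $d>0$ and $K\ge2$, and requires $|\phi|\le K$.
Use the standard time $s=(t-S)/d$, and put $\tilde Y_s=(Y_t-Y_S)/\sqrt d$. We
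take $\gamma_t=1/(\sqrt d\,(1-s))$. The period ends at the standard time
\[
T=(1-1/K)\wedge\inf\{s:|\tilde Y_s|=K\}.
\]

\begin{lemma}\label{l:trade}
Let $p=\int m\,d\mu$ and $\omega=\|\phi\|_\infty\int|m-p|\,d\mu$. There is a
constant $C=C(K)$ such that, on every path, for every $l$ and throughout the
period,
\[
|X^l_t|\le C\sqrt d,\qquad |P_t-p|\le C\omega,\qquad
\Big|\int_S^t(P-p)\,dX^l\Big|\le C\omega\sqrt d .
\]
\end{lemma}
\begin{proof}
The first bound is immediate. Integration by parts shows that
$z_s=\int_0^s(1-u)^{-1}d\tilde Y_u$ is bounded by a constant. By
\eqref{e:bayes}, $P_t-p=f(s,z_s)$, where
\[
f(s,z)=\frac{\int(m-p)\,(e^{\phi z-\phi^2s/(2-2s)}-1)\,d\mu}
{\int e^{\phi z-\phi^2s/(2-2s)}\,d\mu}.
\]
On the relevant range, $f$, $f_s$ and $f_z$ are bounded by $C\omega$. It\^o's
formula for $(1-s)\int_0^{z_s}f(s,z)\,dz$ then bounds $\int f\,d\tilde Y$ by
$C\omega$. The drift in $X^l$ contributes at most $C\omega\sqrt d$.
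\end{proof}

\subsection{Announcements}
An announcement has a tolerance $\eta\in(0,1)$. Identify the message space,
assumed uncountable, with $[0,1]$ by a Borel isomorphism, and let
$\phi(l)=l$. Put $\eta_j=2^{-j}\eta$ and $S_1=S$. On $[S_j,S_{j+1})$ we take
$\gamma=\eta_j^{-2}$, where $S_{j+1}$ is the first time $t>S_j$ at which
\begin{equation}\label{e:step}
|Y_t-Y_{S_j}|+\Big|\int_{S_j}^tP\,dY\Big|+\int_{S_j}^t\gamma\,(1+P_u^2)\,du
=\eta_j .
\end{equation}
The period ends at $S'=\lim_jS_j$. The \emph{decoded message} $\hat M$ is the
point of $[0,1]$ nearest to
$\limsup_j\int_S^{S_j}\gamma\,dY\big/\int_S^{S_j}\gamma^2du$.

\begin{lemma}\label{l:ann}
On every path, for every $l$ and $t\le S'$, each of the quantities
\[
S'-S,\qquad\int_S^{S'}\gamma\,(1+P^2)\,du,\qquad|X^l_t|,\qquad
\Big|\int_S^tP\,dX^l\Big|
\]
is at most $\eta$. In the undisturbed play, $\hat M=M$ and $P_t\to m(M)$ as
$t\to S'$.
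\end{lemma}
\begin{proof}
The bounds follow by summing \eqref{e:step} over $j$. In the undisturbed play
$P$ is a closed martingale, so its paths are bounded. Hence $B$ and
$\int P\,dB$ are H\"older continuous of order $1/3$ on $[S,S']$. Suppose that
$\int_S^{S'}\gamma^2du<\infty$ on some path. Then
$S_{j+1}-S_j=o(\eta_j^4)$. At $t=S_{j+1}$ the left side of \eqref{e:step} is
therefore
\[
O\big((S_{j+1}-S_j)^{1/3}+\eta_j^{-2}(S_{j+1}-S_j)\big)=o(\eta_j),
\]
a contradiction. So $\int_S^{S'}\gamma^2du=\infty$ almost surely. Since
$dY=dB+\gamma M\,dt$, the strong law for continuous local martingales gives
$\hat M=M$. The last claim follows by martingale convergence.
\end{proof}

\subsection{Holding periods}
A holding period has a length $\ell>0$ with $S+\ell<1$, a displacement
$D\in\bbR$, a width $\rho>0$ and a constant price $p$. After an announcement,
$p=m(\hat M)$. Let $\psi(u)=\frac\pi2\tan\frac{\pi u}2$. Define public
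processes $u$ and $c$ by
\begin{equation}\label{e:hold}
\rho u_t=Y_t-Y_S-\int_S^t\Big((N-1)c_s+\frac D\ell\Big)ds,\qquad
c_t=\frac D\ell-\frac{\psi(u_t)}\rho .
\end{equation}
For each path of $Y$ this equation has a unique maximal solution in $(-1,1)$.
If that solution leaves every compact subset of $(-1,1)$ by time $S+\ell$, the
alarm sounds at its lifetime. There are no other alarms.

Each insider trades at the rate $c_t$. If the period follows an announcement
and $\hat M\ne M$, the insiders \emph{object}: each adds the rate
\[
\frac{\sgn(V-p)}{(N-1)(S+\ell-t)},\qquad\text{where }\sgn0=1 .
\]

\begin{lemma}\label{l:hold}
\begin{enumerate}
\item In the undisturbed play there is no alarm, the period reveals nothing
about $Z$, and $\E[\int_S^{S+\ell}|c_t|\,dt\,|\cF_S]\le|D|+3\ell/\rho$.
\item In every play, an objection leads to an alarm before $S+\ell$. Without
an objection, $X_t-X_S=\rho u_t+D(t-S)/\ell$. In both cases, up to the end of
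the period or the alarm,
\[
A_t\ge A_S-|V-p|\,(|D|+\rho).
\]
\item Every bounded $\alpha$ determines a unique play up to the end of the
period or the alarm.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The undisturbed play has no objection, by Lemma~\ref{l:ann}. The drift of
$Y$ is then public, and $du=\rho^{-1}dB-\rho^{-2}\psi(u)\,dt$. This is
Brownian motion conditioned never to leave $(-1,1)$ \cite{Kn}. Its scale
density $\cos^{-2}(\pi u/2)$ is not integrable at $\pm1$, so it does not reach
these points. It\^o's formula for $u^2$ gives
$\E[\int2u\psi(u)\,dt\,|\cF_S]\le\ell$. Now use
$|\psi(u)|\le2u\psi(u)+\pi/2$.

(2) Substituting \eqref{e:play} into \eqref{e:hold} gives
\begin{equation}\label{e:u}
\rho u_t=X_t-X_S-\frac{D(t-S)}\ell
+\mathbf 1_{\{\text{objection}\}}\,\sgn(V-p)\log\frac\ell{S+\ell-t}.
\end{equation}
The process $X$ is continuous on $[S,S+\ell]$ and the logarithm diverges. So
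an objection forces an alarm. Since $A_t-A_S=-(V-p)(X_t-X_S)$, the last term
in \eqref{e:u} can only increase the account.

(3) Equation \eqref{e:u} determines $u$, and hence $c$ and $Y$. It remains to
check that $c$ is integrable up to the alarm. On compact subsets of
$[S,S+\ell)$, and on $[S,S+\ell]$ if there is no objection, $u$ is a scaled
Brownian motion with bounded drift. By Girsanov's theorem we may drop the
drift. Then $\int(1-|u_t|)^{-1}dt$, taken up to the exit time, has finite
mean, because the Green function of $(-1,1)$ with pole at $0$ is $1-|u|$.
\end{proof}

\subsection{Rounds}
A \emph{round} of length $d\le1$ is a finite sequence of periods, of total
length $d$. It ends with a holding period of length at least $c_0d$ and width
at most $\sqrt d$, where $c_0>0$ is a fixed constant.

\begin{lemma}\label{l:rounds}
Consider consecutive rounds of lengths $d_n$.
\begin{enumerate}
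\item In every play, $\sum_n\sqrt{d_n}<\infty$ almost surely on the event that
infinitely many rounds are completed without alarm before some time $t<1$.
\item If $\alpha$ is bounded, the number of rounds completed without alarm has
finite mean.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\beta\ge1$, let $E_n$ be the event that the increment of $B$ over the
$n$th holding period differs from the displacement by at least
$(1+\beta)\sqrt{d_n}$. Given the past at the start of that period, $E_n$ has
probability at least a positive constant depending only on $c_0$ and $\beta$.
If $E_n$ occurs and there is no alarm, then by Lemma~\ref{l:hold}(2) the
integral of $|\alpha|$ over the period exceeds $\beta\sqrt{d_n}$.

If $|\alpha|\le\beta$ this is impossible, which proves (2). For (1) take
$\beta=1$. On the event in question, $\sum_n\sqrt{d_n}\mathbf 1_{E_n}<\infty$.
For bounded nonnegative adapted variables, a series converges exactly when the
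series of conditional means does, by L\'evy's form of the Borel--Cantelli
lemma.
\end{proof}

We shall also use the theorem of Robbins and Siegmund \cite{RS}. If
$\cV_n,c_n\ge0$ are adapted to $(\mathcal G_n)$ and
$\E[\cV_{n+1}|\mathcal G_n]\le\cV_n+c_n$, then $\cV_n$ converges almost surely
on $\{\sum_nc_n<\infty\}$.

The constructions below leave prices or rates undefined after an accumulation
of rounds before time $1$, and after an objection without alarm. We set them
to zero there. Such histories will have probability zero in every play. Within
each period the undisturbed play is given explicitly or by a locally Lipschitz
equation, so it is strong and pathwise unique.

\section{Equilibria in pure strategies}\label{s:pure}
In this section the insiders know $V$ and nothing else.

\begin{theorem}\label{t:pure}
Let $Z=V$ have a continuous distribution with finite variance and median
$v_*$. For every $N\ge2$ and every $\Pi\in(0,\frac14\E|V-v_*|)$ there is a
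symmetric equilibrium with total profit $\Pi$ in which
$\int_0^1|a(t,V,Y)|\,dt<\infty$ almost surely.
\end{theorem}
\begin{proof}
Let $Q$ be the quantile function of $V$, which is strictly increasing. After a
translation, $Q(1/2)=0$. Write $V=Q(\Upsilon)$, with $\Upsilon$ a uniformly
distributed function of $V$. Put $b=\mathbf 1_{\{\Upsilon>1/2\}}$ and
$L=2\Upsilon-b$. Then $b$ is a fair bit, $L$ is uniform on $(0,1)$ and
independent of $b$, and
\[
V=v_b(L),\qquad v_j(l)=Q\Big(\frac{l+j}2\Big).
\]
The gap $\Delta(l)=v_1(l)-v_0(l)$ satisfies $|v_j|\le\Delta$ and
$\E\Delta(L)=2\E|V|$. It is bounded below by
$\Delta_0=\min\{-Q(1/4),Q(3/4)\}>0$.

Choose $R_0\in(0,\frac1{2N})$ with $\Pi=NR_0\E|V|/2$, and set
$A_0=R_0\Delta(L)/4$. Then $N\E A_0=\Pi$. Fix $\delta>0$ with $\delta<R_0$ and
$R_0+\delta<\frac1{2N}$, and put $w(R)=\delta^2-(R-R_0)^2$. The insiders will
first announce $L$ and then trade on $b$. We describe the trading first.

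\smallskip\noindent\emph{Step 1: the rounds.}
Suppose that $L$ is public. At the start of a round the public state is
$(h,p,R)$. Here $h$ is the time remaining, $p\in(0,1)$ is the market's
probability that $b=1$, and $w(R)>0$. For a small constant $c>0$, put
\[
q=p(1-p),\qquad\epsilon=c\,w(R)^2q^2h^{1/4},\qquad d=h\epsilon .
\]
The account equals $\Delta(L)A^b$, where $A^0$ and $A^1$ are the public
numbers
\begin{equation}\label{e:pair}
A^j=R\sqrt h\,(j-p)^2-e\,(j-p),\qquad\text{with }|e|\le\sqrt d .
\end{equation}
Given $h$ and $p$, any pair of numbers has this form for a unique $(R,e)$,
apart from the bound on $e$.

The round has length $d$. It begins with a trading period with parameters $d$
and $K=2$, message $b$, and
\[
\phi(j)=\tfrac12\iota\sqrt\epsilon\,j,\qquad\iota=\mathbf 1_{\{R>R_0\}} .
\]
Let $p_t=\mu_t(\{1\})$, so that $P_t=v_0(L)+\Delta(L)p_t$, and let $p'$ be the
final value of $p_t$. Subtract $\int(j-p_t)\,dX^j$ from $A^j$. Write the
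resulting pair in the form \eqref{e:pair}, with $h'=h-d$ and $p'$ in place of
$h$ and $p$. This defines $R'$ and $e'$, and hence the next length $d'$.

The round ends with a holding period at the current price, with displacement
$-e'$ and width $\sqrt{d\wedge d'}$. This leaves $R'$ unchanged. If there is
no alarm, \eqref{e:pair} holds again at the new state, by
Lemma~\ref{l:hold}(2).

\smallskip\noindent\emph{Step 2: estimates on every path.}
In this step and the next, $C$ and the constants in $O(\cdot)$ depend only on
$N$. Lemma~\ref{l:trade} gives
\begin{equation}\label{e:est}
|X^j|\le C\sqrt d,\qquad|p_t-p|\le Cq\sqrt\epsilon,\qquad
\Big|\int(p_t-p)\,dX^j\Big|\le Cq\epsilon\sqrt h .
\end{equation}
Thus $q_t=p_t(1-p_t)$ and $q'=p'(1-p')$ equal $q(1+O(\sqrt\epsilon))$.
Averaging the updated pair with the weights $1-p'$ and $p'$ yields
\begin{equation}\label{e:Rprime}
R'\sqrt{1-\epsilon}
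=R+\frac{R\sqrt h\,(p'-p)^2-e\,(p'-p)-\Xi}{\sqrt h\,q'},
\end{equation}
where $\Xi$ is the same average of the integrals $\int(j-p_t)\,dX^j$. We have
$X^1-X^0=O(\epsilon\sqrt h)$, so
\[
\Xi=(p'-p)X^0+p'(1-p)(X^1-X^0)+O(q\epsilon\sqrt h)=O(q\epsilon\sqrt h).
\]
It follows that $|R'-R|\le C\epsilon$. Comparing $A^1-A^0$ before and after
the trading period then gives $|e'|\le C\sqrt d$.

For small $c$ we therefore have $|w(R')-w(R)|\le w(R)/2$, so the new state is
of the required kind. Also, $\log w(R)$ and $\log(p/(1-p))$ change by at most
$C\sqrt\epsilon$ in the round. Since $q\le|j-p|$, the number $A^j$ changes by
at most $C\sqrt d\,|j-p|$ during the round. Hence, for small $c$, in every
play and up to the end of the round or the alarm,
\begin{equation}\label{e:pos}
\tfrac12(R_0-\delta)\,q^2\sqrt h\,\Delta(L)\ \le\ A_t\ \le\ C\sqrt h\,\Delta(L).
\end{equation}
If the alarm sounds, we take for $\varepsilon$ the minimum of $1$ and the left
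side.

\smallskip\noindent\emph{Step 3: the drift of $R$ in the undisturbed play.}
Expectations here are conditional on the public history at the start of the
round. If $\iota=0$, then $R'=R/\sqrt{1-\epsilon}>R$.

Let $\iota=1$, and put $\beta_t=\gamma_t\sqrt\epsilon/2$. Then
$dY=dB+\beta b\,dt$ and $dX=dB+\beta b\,dt/N$. The posterior $p_t$ is a
martingale with volatility $\beta_tq_t$, and $\int\beta^2dt\le\epsilon/4$.
Consequently $\E p'=p$,
\[
\E(p'-p)^2\le\tfrac14q^2\epsilon\,(1+O(\sqrt\epsilon)),
\]
and
\[
\E\,\Xi=\frac1N\,\E\int\beta_tq_t\,dt
=\frac{q\epsilon\sqrt h}{2N}\,(1+O(\sqrt\epsilon))\,\E\int_0^T\frac{ds}{1-s}.
\]
For small $c$ the drift moves $\tilde Y$ by less than $0.1$. Kolmogorov's
inequality gives $\mathbb P(T=1/2)\ge1-0.5/1.9^2$, so the last expectation
exceeds $0.59$. Using \eqref{e:Rprime}, $q\le1/4$ and $R<\frac1{2N}$, we find
for small $c$
\[
\E[R'-R]\le\Big(\frac{9R}{16}-\frac{0.29}N\Big)\epsilon+C\epsilon^{3/2}<0 .
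\]
In both cases $(R-R_0)\,\E[R'-R]\le0$, so $\E[w(R)-w(R')]\le C\epsilon^2$.
Since $-\log(1+x)\le-x+x^2$ for $|x|\le1/2$, we obtain
\begin{equation}\label{e:lyap}
\E[-\log w(R')]\le-\log w(R)+\frac{C\epsilon^2}{w(R)^2}
\le-\log w(R)+Cd\,h^{-3/4}.
\end{equation}
We now fix $c$.

\smallskip\noindent\emph{Step 4: the opening.}
At time $0$ the insiders announce $L$ with a tolerance $\eta$, where
$m=(v_0+v_1)/2$. A holding period follows, with displacement $0$ and with
length and width both equal to $\eta/(1+m(\hat L)^2)$. By Lemmas~\ref{l:ann}
and~\ref{l:hold}, in every play
\[
A_t\ge A_0-2\eta(1+|V|)
\]
during the opening, and $\int P^2dt\le2\eta$.

If there is no alarm, then $\hat L=L$ and $|A_t-A_0|\le2\eta(1+|V|)$. The
account at the end of the opening is $\Delta(L)A^b$, for public numbers with
$|A^j-R_0/4|\le2\eta(1+1/\Delta_0)$. The first round starts with $p=1/2$ and
$h\ge1-2\eta$. We fix $\eta$ so small that, on every such path,
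\eqref{e:pair} holds with $w(R)\ge\delta^2/2$, and that
$A_t\ge R_0\Delta_0/8$ throughout the opening in every play. For an alarm
during the opening we take $\varepsilon=1\wedge(R_0\Delta_0/8)$.

\smallskip\noindent\emph{Step 5: verification.}
Consider the undisturbed play. By Section~\ref{s:periods} it has no alarm, and
its price is continuous and equal to $\E[V|\cF^Y_t]$. For $0<\vartheta<1$,
comparison with an integral gives
\begin{equation}\label{e:sum}
\sum_nd_nh_n^{-\vartheta}\le\frac1{1-\vartheta}.
\end{equation}
By \eqref{e:lyap} and the Robbins--Siegmund theorem, $\inf_nw(R_n)>0$ almost
surely.

Set $\beta=0$ in holding periods and in rounds with $\iota=0$. At the start of
round $n$ the log-odds of $b=1$ equal
$\int\beta\,dB+(b-\frac12)\int\beta^2dt$, and
\[
\int\beta^2dt\le\frac14\sum_{i<n}\epsilon_i\le\frac14\log\frac1{h_n}.
\]
By the strong law for continuous local martingales,
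$|\int\beta\,dB|-\frac12\int\beta^2dt$ is bounded above on almost every path.
Hence $q_n\ge c'h_n^{1/4}$ and $d_n\ge c''h_n^{7/4}$, with random
$c',c''>0$. In particular $h_n\to0$. The upper bound in \eqref{e:pos} now
gives (V1).

In round $n$, the volume of the trading period and the displacement are
$O(\sqrt{d_n})$. By Lemma~\ref{l:hold}(1), the holding period adds a
conditional mean volume of at most $3d_n/\sqrt{d_n\wedge d_{n+1}}$. Both terms
are bounded by a random multiple of $d_nh_n^{-7/8}$. By \eqref{e:sum} and the
Robbins--Siegmund theorem, the total volume is finite almost surely.

Now consider any play, and suppose that infinitely many rounds end before some
$t<1$. Lemma~\ref{l:rounds}(1) gives $\sum_n\sqrt{\epsilon_n}<\infty$. By
Step~2, $w(R_n)$ and $q_n$ stay away from zero. So does $d_n$, which is
absurd. Thus the rounds do not accumulate, and (V2) follows from \eqref{e:pos}
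and Step~4. Condition (V3) follows from Lemmas~\ref{l:hold}(3)
and~\ref{l:rounds}(2), together with Step~4 and the bound
$|P_t-V|\le\Delta(L)$ during the rounds. Proposition~\ref{p:ver} completes the
proof.
\end{proof}

\section{The range of equilibrium profits}\label{s:all}
We now let the signal be the whole path of a standard Brownian motion $W$ on
$[0,1]$, with $V=F(W_1)$ and $F$ nondecreasing. This allows any distribution
of $V$. It amounts to assuming that the insiders know $V$ and share an
independent uniform random variable.

\begin{theorem}\label{t:all}
Let $Z=W$ and $V=F(W_1)$, with $0<\operatorname{Var}V<\infty$. For every
$N\ge2$ and every $\Pi\in(0,\Pi^*)$ there is a symmetric equilibrium with
total profit $\Pi$ in which $P_t\to V$ as $t\to1$. Consequently, the set of
total profits of equilibria contains $(0,\Pi^*)$ and is contained in
$[0,\Pi^*]$.
\end{theorem}

In each round the insiders trade on a short increment of $W$, announce that
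increment, and then hold. We first prepare the increments and the form of the
account.

\subsection{A nearly optimal trading period}
For a standard Brownian motion $\bar W$ and $K\ge2$, put
\[
\varsigma=1\wedge\inf\{s:|\bar W_s|=K\},\qquad\xi=\bar W_\varsigma,\qquad
s_K=\E\varsigma=\E\xi^2 .
\]
Consider the undisturbed play of a trading period with message
$(\varsigma,\xi)$ and $\phi=\xi$. Let $\hat\xi_s$ be the posterior mean of
$\xi$ at standard time $s$, and define
\[
f_K=\frac1{\sqrt{s_K}}\,\E\int_0^T\frac{(\xi-\hat\xi_s)^2}{1-s}\,ds .
\]
By Brownian scaling, $f_K$ does not depend on $d$.

\begin{lemma}\label{l:eff}
We have $\liminf_{K\to\infty}f_K\ge1$.
\end{lemma}
\begin{proof}
Realize all the periods with the same $\bar W$ and the same noise $\tilde B$,
so that $\tilde Y_s=\tilde B_s-\xi\log(1-s)$. Fix $s\in(0,1)$. Almost surely,
for all large $K$ we have $\xi=\bar W_1$ and $T>s$. The integrands in Bayes'
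formula for $\hat\xi_s$ are bounded continuous functions of $\xi$. So
$\hat\xi_s$ converges almost surely to the posterior mean for the standard
normal prior. For that prior the posterior variance is
$(1+\frac s{1-s})^{-1}=1-s$. Fatou's lemma and $s_K\le1$ give the claim.
\end{proof}

\subsection{The form of the account}
Let $\Gamma_0(x)=\int_0^xF$ and $\Gamma(\tau,x)=\E\Gamma_0(x+\sqrt\tau W_1)$.
Since $V\in L^2$, the function $\Gamma$ is finite and smooth for $0<\tau<2$,
and $\Gamma_\tau=\frac12\Gamma_{xx}>0$. The map $\Gamma_x(\tau,\cdot)$ is an
increasing bijection from $\bbR$ onto $I=(\inf F,\sup F)$.

A star denotes the convex conjugate in $x$. The function $\Gamma^*$ is smooth
on $(0,2)\times I$. At $p=\Gamma_x(\tau,x)$,
\[
\Gamma^*_p=x,\qquad\Gamma^*_{pp}=1/\Gamma_{xx},\qquad
\Gamma^*_\tau=-\tfrac12\Gamma_{xx}.
\]
Moreover $\Gamma_0^*(V)=W_1V-\Gamma_0(W_1)$ is integrable. For $R\in\bbR$
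define
\[
U(\tau,p,R)=(1-R)\,\Gamma^*(\tau,p)+R\,\Gamma^*(\tau/2,p).
\]
The derivative $U_R$ is positive and does not depend on $R$.

Let $R\in(0,1)$, and let $x$ and $\check x$ solve
$\Gamma_x(\tau,x)=\Gamma_x(\tau/2,\check x)=p$. Then $U_p=(1-R)x+R\check x$
and $pU_p-U=(1-R)\Gamma(\tau,x)+R\,\Gamma(\tau/2,\check x)$. Since
$\Gamma>\Gamma_0$ and $\Gamma_0$ is convex,
\begin{equation}\label{e:kappa}
\kappa:=pU_p-U-\Gamma_0(U_p)>0 .
\end{equation}
With $\lambda=\Gamma_{xx}(\tau,x)$ and
$\check\lambda=\Gamma_{xx}(\tau/2,\check x)$, we also have
\begin{equation}\label{e:Lam}
-U_\tau+\tfrac12\lambda^2U_{pp}=(1-R)\lambda+R\Lambda,\qquad
\Lambda:=\frac{\check\lambda}4+\frac{\lambda^2}{2\check\lambda}>0 .
\end{equation}

Let $p_0=\E V$, and choose $R_0,\theta\in(0,1)$ such that
\begin{equation}\label{e:theta}
\Pi=\theta\,\big(\Pi^*-R_0\,U_R(1,p_0)\big).
\end{equation}
This is possible because $\Pi<\Pi^*$. Put $k=\theta/N$. By Lemma~\ref{l:eff}
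we can fix $K$ and $\delta\in(0,1)$ with
\begin{equation}\label{e:K}
f_K\ge\theta\sqrt{1+\delta}.
\end{equation}

The public state at the start $S=1-h$ of a round is
\[
(h,r,x,R)\in\cO:=(0,1]\times(1-\delta,1+\delta)\times\bbR\times(0,1).
\]
We write $\tau=rh$ and $p=\Gamma_x(\tau,x)$. As long as there has been no
alarm, we shall have $x=W_{1-\tau}$ and
\begin{equation}\label{e:form}
A_S=k\big[\Gamma_0^*(V)-U(\tau,p,R)-\chi\,(V-p)\big],\qquad
k|\chi-U_p|\le\sqrt d .
\end{equation}
Here $\chi$ is public and $d$ is the length of the round. The initial state is
$(1,1,0,R_0)$, and $A_0$ is defined by \eqref{e:form} with $\chi=U_p$. Since
$\E\Gamma_0^*(V)-\Gamma^*(1,p_0)=\Pi^*$, equation \eqref{e:theta} says that
$N\E A_0=\Pi$.

The function
\[
\cV=-\log\big(4R(1-R)\big)-\log\big(1-(r-1)^2/\delta^2\big)\ge0
\]
measures how close $(r,R)$ is to the boundary. A subset of $\cO$ is relatively
compact if $1/h$, $|x|$ and $\cV$ are bounded on it.

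\subsection{One round}
Given a state and a small $d$, put $\nu^2=rd/s_K$. The message
$M=(\varsigma,\xi)$ is computed from the Brownian motion
$\bar W_s=(W_{1-\tau+\nu^2s}-W_{1-\tau})/\nu$. Set
\[
h'=h-d,\qquad\tau'=\tau-\nu^2\varsigma,\qquad r'=\tau'/h',\qquad
x'=x+\nu\xi,
\]
and $m(M)=p'=\Gamma_x(\tau',x')$. The round has three periods.

The first is a trading period with parameters $d$ and $K$, and with
$\phi=\iota\xi$, where $\iota=\mathbf 1_{\{R\le1/2\}}$. The second is an
announcement of $M$ with tolerance $d^2$, starting from the posterior left by
the trading period.

From now on, primed quantities are computed from the decoded message $\hat M$.
Let $\hat X$ be the concatenation of the processes $X^{\hat M}$ of the two
periods, and let $\hat X'$ be its final value. If $\hat M=M$, then
$\hat X=X-X_S$, and by \eqref{e:account} the account has become
$k[\Gamma_0^*(V)-U'-\chi'(V-p')]$, where
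\begin{equation}\label{e:update}
\chi'=\chi+\frac{\hat X'}k,\qquad
U'=U+\chi\,(p'-p)+\frac1k\int(p'-P_t)\,d\hat X_t .
\end{equation}
On every path we define $\chi'$ and $U'$ by \eqref{e:update}, and $R'$ by the
linear equation $U(\tau',p',R')=U'$.

The third period is a holding period, lasting until $S+d$. It has price $p'$,
displacement $k(U_p(\tau',p',R')-\chi')$ and width $\sqrt{d\wedge d'}$, where
$d'$ is the length of the next round. If there is no alarm, then by
Lemma~\ref{l:hold}(2) we have $\hat M=M$, and \eqref{e:form} holds at the new
state.

In the undisturbed play, $\cF^Y_S$ is contained in the $\sigma$-field
generated by $B$ and by $W$ up to time $1-\tau$. The latter is a stopping time
for the filtration of $W$ initially enlarged by $B$. By the strong Markov
property, $M$ has its standard law given $\cF^Y_S$, and
$m(M)=\E[V|\cF^Y_S,M]$, as Section~\ref{s:periods} requires.

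\begin{lemma}\label{l:one}
For each compact subset of $\cO$ there is $d_0>0$ such that the following hold
for all states in that subset and all $d\le d_0$, whatever the value of $d'$.
\begin{enumerate}
\item We have $d\le h/2$ and $\nu^2<\tau$, and the holding period lasts at
least $d/(2K)$. On every path, $dP_t^2\le1$ during the round, the new state
lies in $\cO$, and $|\cV'-\cV|\le\sqrt d$.
\item In every play, $A_t\ge k\kappa/2$ up to the end of the round or the
alarm. If there is no objection, then also $|A_t-A_S|\le h(1+|V|)$.
\item In the undisturbed play,
$\E[\cV'-\cV|\cF^Y_S]\le(1+2\Lambda/U_R)\,d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $O(\cdot)$ denotes bounds as $d\to0$ that are uniform in the state, in
$\chi$ subject to \eqref{e:form}, in the path and in the message.

(1) Since $|\xi|\le K$ and $\varsigma\le1$, Taylor's formula gives
\begin{equation}\label{e:taylor}
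p'-p=\lambda\nu\xi+O(d)=O(\sqrt d),\qquad r'-r=O(d).
\end{equation}
The price stays in the convex hull of the range of $m$, so $P_t-p=O(\sqrt d)$.
By Lemmas~\ref{l:trade} and~\ref{l:ann}, throughout the first two periods and
for every message $l$, the concatenated process $X^l$ satisfies
\begin{equation}\label{e:small}
X^l_t=O(\sqrt d),\qquad\int_S^t(P-p)\,dX^l=O(d).
\end{equation}
The announcement contributes only $O(d^2)$ to either quantity. Expand
$U(\tau',p',R)$ and use \eqref{e:update} to get
\begin{multline}\label{e:dR}
U_R(\tau',p')\,(R'-R)=(\chi-U_p)(p'-p)+\frac1k\int(p'-P)\,d\hat X\\
-U_\tau\,(\tau'-\tau)-\tfrac12U_{pp}\,(p'-p)^2+O(d^{3/2}).
\end{multline}
Every term on the right is $O(d)$. So $R'-R=O(d)$ and $\cV'-\cV=O(d)$, and the
displacement is $O(\sqrt d)$. The first two periods last at most
$d(1-1/K)+d^2$. This proves (1).

(2) Apply \eqref{e:small} with the true message, and then
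Lemma~\ref{l:hold}(2). This gives $A_t\ge A_S-O(\sqrt d)(1+|V|)$, and the
corresponding upper bound if there is no objection. For $\eta>0$, Young's
inequality $\Gamma_0^*(V)\ge Vy-\Gamma_0(y)$ with $y=U_p+\eta\sgn V$ gives
\[
\Gamma_0^*(V)-U-U_p\,(V-p)\ge\eta|V|+pU_p-U-\Gamma_0(U_p+\eta\sgn V).
\]
By \eqref{e:kappa} and continuity, we can choose $\eta$, uniformly on the
compact set, so that the right side is at least $\eta|V|+3\kappa/4$. Together
with \eqref{e:form} this proves (2) for small $d$.

(3) Expectations are conditional on $\cF^Y_S$. We have
\[
\E p'=p,\qquad\E[\tau'-\tau]=-rd,\qquad\E r'=r,
\]
and $\E(p'-p)^2=\lambda^2rd+O(d^{3/2})$. In the trading period,
$d\hat X=dB+\iota\gamma\xi\,dt/N$. The insiders know $p'$ at time $S$, so the
integral of $p'-P$ against $B$ has mean zero. By \eqref{e:taylor},
$p'-P_t=\lambda\nu(\xi-\hat\xi_s)+O(d)$. Therefore
\[
\E\int(p'-P)\,d\hat X
=\frac{\iota\lambda\nu\sqrt d}N\,
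\E\int_0^T\frac{(\xi-\hat\xi_s)\,\xi}{1-s}\,ds+O(d^{3/2})
=\frac{\iota\lambda\sqrt r\,f_K}N\,d+O(d^{3/2}).
\]
Insert this into \eqref{e:dR}, and use \eqref{e:Lam}, $kN=\theta$ and
$U_R(\tau',p')=U_R+O(\sqrt d)$. The result is
\[
\E[R'-R]=\frac d{U_R}\Big(\frac{\iota\lambda\sqrt r\,f_K}\theta
-r(1-R)\lambda-rR\Lambda\Big)+O(d^{3/2}).
\]
If $R>1/2$, the bracket is negative and $\partial_R\cV>0$. If $R\le1/2$, the
bracket is at least $-2R\Lambda$ by \eqref{e:K}, and
$-1/R\le\partial_R\cV\le0$. In both cases
\[
\partial_R\cV\;\E[R'-R]\le\frac{2\Lambda}{U_R}\,d+O(d^{3/2}).
\]
Since $\E r'=r$, and the second-order terms in the expansion of $\cV'$ are
$O(d^2)$, this proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Exhaust $\cO$ by compact sets. We obtain a Borel function $d:\cO\to(0,1)$,
bounded away from zero on compact sets, for which Lemma~\ref{l:one} holds at
every state. Use it as the length of each round. If the alarm sounds in a
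round, take $\varepsilon=1\wedge(k\kappa/2)$. We verify the hypotheses of
Proposition~\ref{p:ver}. Round $n$ starts at $t_n=1-h_n$.

Consider first the undisturbed play. On the event $\{\inf_nh_n>0\}$, the
points $(\tau_n,x_n)$ stay in a compact subset of $(0,2)\times\bbR$, because
$x_n=W_{1-\tau_n}$. The quotient $\Lambda/U_R$ is a continuous function of
$(\tau,x)$ alone, and $\sum_nd_n\le1$. By Lemma~\ref{l:one}(3) and the
Robbins--Siegmund theorem, $\cV_n$ is bounded on this event. The states then
stay in a compact subset of $\cO$, and $d_n$ is bounded away from zero, which
is absurd. Hence $h_n\to0$ and $\tau_n\to0$ almost surely.

It follows that the undisturbed play is defined on $[0,1)$, with finite volume
on each $[0,t]$. By Section~\ref{s:periods} it has no alarm, and its price is
continuous and equal to $\E[V|\cF^Y_t]$. Also
$P_{t_n}=\Gamma_x(\tau_n,W_{1-\tau_n})\to V$, so $P_t\to V$ by martingale
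convergence.

To complete (V1), use \eqref{e:form} and
$U\ge\Gamma^*(\tau,p)=xp-\Gamma(\tau,x)$. They give
\[
\E[A_{t_n}|\cF^Y_{t_n}]
\le k\,\E\big[\Gamma_0^*(V)-x_nP_{t_n}+\Gamma(\tau_n,x_n)\,\big|\,\cF^Y_{t_n}\big]
=k\,\E\big[V(W_1-W_{1-\tau_n})\,\big|\,\cF^Y_{t_n}\big].
\]
Given $\sigma_m$ as in (E1), let $n_m$ be the first index with
$t_n\ge\sigma_m$. It is a stopping time for $(\cF^Y_{t_n})$. By
Lemma~\ref{l:one}(1) and (2),
\[
0\le A_{\sigma_m}\le A_{t_{n_m}}+4(1-\sigma_m)(1+|V|).
\]
Therefore
\[
\E A_{\sigma_m}\le k\,\E\big[V(W_1-W_{1-\tau_{n_m}})\big]
+4\,\E\big[(1-\sigma_m)(1+|V|)\big],
\]
and the right side tends to zero by dominated convergence.

Now consider any play, and suppose that infinitely many rounds end before some
$t<1$. By Lemma~\ref{l:rounds}(1), $\sum_n\sqrt{d_n}<\infty$. In each round,
$x$ and $\cV$ change by at most a fixed multiple of $\sqrt{d_n}$. So the
states stay in a compact subset of $\cO$, which is again absurd. Thus the
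rounds do not accumulate, and (V2) follows from Lemma~\ref{l:one}(2).

For bounded $\alpha$, the play is determined period by period, using
Lemma~\ref{l:hold}(3). Each round contributes at most $1$ to $\int P^2dt$, and
the number of rounds before the alarm has finite mean by
Lemma~\ref{l:rounds}(2). This gives (V3).

Proposition~\ref{p:ver} now yields an equilibrium with total profit
$N\E A_0=\Pi$. The last assertion of the theorem follows from
Proposition~\ref{p:upper}.
\end{proof}

\begin{remark}\rm
The assumption $N\ge2$ enters through the objections and the price war, both
of which need an insider other than the one who deviates. That insider must
also know $V$. The argument therefore does not cover insiders with exclusive
information.
\end{remark}

\end{document}
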